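# Plane-wave landscapes in high dimensions: from exact complexities to the phase boundary of the ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the landscape $\frac\mu2|x|^2+\sum_{l\le M}\phi_l(k_l\cdot x)$ on $\mathbb R^N$, with random wavevectors and i.i.d. stationary processes $\phi_l$, as $M/N\to\alpha$. Lacroix-A-Chez-Toine and Fyodorov conjectured formulas for its annealed complexities and its ground-state energy. We (i) compute both complexities rigorously, confirming the total one and correcting that of minima, and (ii) prove the ground-state formula, starting from the recent solution of the spherical perceptron. We then locate the phase boundary for every admissible disorder. Replica symmetry is exact if and only if the complexities vanish, so no first-order transition pre-empts the de Almeida–Thouless instability. At a regular threshold the complexity of minima and the energy correction both vanish cubically, with explicit constants. Above the threshold the critical point is unique with high probability. For plane waves with unbounded amplitudes, typical samples have exponentially many minima at every $\mu$.

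## I. Introduction

Whether a high-dimensional random landscape is glassy is usually judged by two quantities: the exponential growth rate of its number of critical points, called the complexity, and the value of its deepest minimum. Both have been studied in depth for isotropic Gaussian potentials in a parabolic well [3–6]. Lacroix-A-Chez-Toine and Fyodorov [1], building on [2], raised the same questions for the non-Gaussian landscape

$$H(x)=\frac\mu2|x|^2+V(x),\qquad V(x)=\sum_{l=1}^M\phi_l(k_l\cdot x),\qquad x\in\mathbb R^N. \tag{1}$$

Here $\mu>0$ and $M/N\to\alpha\in(0,\infty)$. The $k_l$ are independent $\mathcal N(0,I/N)$ vectors, forming the columns of a matrix $K$. The $\phi_l$ are independent copies of a centred stationary process $\phi$ with $C^2$ paths, independent of $K$. We assume throughout that

$$\mathbb E\sup_{[0,1]}\big(|\phi|+|\phi'|+|\phi''|\big)^3<\infty,\qquad \sigma^2:=\mathbb E\phi'(0)^2>0. \tag{2}$$

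This covers both families considered in [1]:

1. Stationary Gaussian processes with $C^2$ paths.
2. Series $\sum_n\gamma_n\cos(n(z+\theta_n))$ with uniform phases, provided $\sum n^2|\gamma_n|$ has a third moment. A single harmonic gives a superposition of plane waves.

The results of [1] rest on the replica trick and on an assumed self-averaging of determinants, and are offered there as conjectures. That paper also leaves open whether a random first-order transition precedes the continuous one. It reports a quadratic vanishing of the complexity of minima, where Gaussian models give a cubic one.

Two recent lines of work come close. The first is the Kac–Rice analysis of empirical risks [7,8]. Montanari and Saeed [9] bound the mean number of minima from above, for losses of bounded curvature, and prove a weak form of trivialisation for large $\alpha$. The two constraints in (6) below already appear in their bound. Related scalar formulas are derived heuristically in [10], and a replica-symmetric formula is proved in [11] under a replicon condition and further assumptions.

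The second is the spherical perceptron. Its free energy, predicted in [12], was established in [13], and for random activations by Fu and Sohn [14]; see also [15]. That theorem concerns a fixed sphere at positive temperature and does not by itself locate a phase boundary. We use it as the starting point of Section IV. Section III is independent of it.

Section II states the results and Section III treats the complexities. Section IV derives the ground-state formula, Section V analyses it, and Section VI concludes. An example is given in the Appendix.

## II. Summary of the main results

Let $t=\phi''(0)$. Its law $p_0$ is centred and non-degenerate. Let $-t_e\in[-\infty,0)$ be the left end of its support, and put $T=1/\mu$. For $g>0$ define

$$\Lambda(g)=\alpha\,\mathbb E\frac{g^2t^2}{1+gt}\quad\text{if }1+gt>0\text{ a.s.},\qquad \Lambda(g)=\infty\quad\text{otherwise}. \tag{3}$$

This function is nondecreasing and left-continuous. Hence there is a threshold $\mu_c=1/T_c\in[t_e,\infty]$ such that

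$$\Lambda(1/\mu)\le1\iff\mu\ge\mu_c .$$

It is finite exactly when $t_e$ is. We call it *regular* if $t_e<\mu_c<\infty$. In that case $\Lambda(T_c)=1$, which is the threshold equation of [1], and we set

$$\lambda=\Lambda(1/\mu)-1,\qquad B_2=\alpha\,\mathbb E\frac{t^2}{(\mu_c+t)^2}.$$

Then $\lambda$ is the replicon eigenvalue of [1], and $\lambda\sim(1+B_2)(\mu_c-\mu)/\mu_c$.

### A. Results on the complexities

Let $\mathcal N_{\rm tot}$ and $\mathcal N_{\min}$ count critical points and local minima. Let $\Sigma_{\rm tot}$ and $\Sigma_{\min}$ be the limits of $N^{-1}\ln\mathbb E\mathcal N_{\rm tot}$ and $N^{-1}\ln\mathbb E\mathcal N_{\min}$. Write

$$s_g(t)=\frac{gt}{1+gt},\qquad q_g=(1+gt)_+\,p_0,\qquad {\rm KL}(p|q)=\int\ln\frac{dp}{dq}\,dp .$$

**Proposition 1.** *Both limits exist and are nonincreasing in $\mu$. They equal*

$$\Sigma_{\rm tot}=\min_{r>0}\ \max_{g\in\mathbb C,\,|g|=r}\Phi(g),\qquad \Phi(g)=\mu\,{\rm Re}\,g-1-\ln(\mu|g|)+\alpha\ln\mathbb E|1+gt|, \tag{4}$$

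$$\Sigma_{\min}=\sup J(g,p),\qquad J(g,p)=\mu g-1-\ln(\mu g)-\alpha\,{\rm KL}(p|q_g). \tag{5}$$

*The supremum is over admissible pairs: $g>0$ and a probability measure $p$ on $\{1+gt>0\}$ with*

$$\alpha\int s_g\,dp=1-\mu g,\qquad \alpha\int s_g^2\,dp\le1. \tag{6}$$

The stationarity conditions for $\Phi$ are the equations of [1], with $m=-g$. Formula (4) selects the right solution.

**Proposition 2.**

*(a) If $\mu<\mu_c$, then $\Sigma_{\rm tot}\ge\Sigma_{\min}>0$. If $\mu\ge\mu_c$, both vanish.*

*(b) If $\mu>\mu_c$, then $\mathbb E\mathcal N_{\rm tot}\le1+e^{-cN}$ for some $c>0$ and all large $N$. So the critical point is unique with probability at least $1-e^{-cN}$.*

*(c) At a regular threshold, $\Sigma_{\min}\sim\lambda^3/(24B_2^2)$ as $\mu\uparrow\mu_c$.*

**Remark.** Part (c) disproves the quadratic law of [1], and with it the formula for $\Sigma_{\min}$ given there. Part (b) is strong trivialisation in the sense of [16].

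**Proposition 3.** *Let $\phi(z)=\gamma\cos(z+\theta)$, with $\theta$ uniform and an independent, unbounded amplitude $\gamma\ge0$. For all $\mu,\alpha>0$ there is $c>0$ with $\mathbb P(\mathcal N_{\min}\ge e^{cN})\to1$.*

Here $\mu_c=\infty$. So for this class, which includes Gaussian plane waves, the quenched complexity is positive wherever the annealed one is.

### B. Results on the ground-state energy

Let $\mathcal K_T$ be the set of nondecreasing step functions $\kappa:[0,T]\to[0,\infty)$ that vanish near $0$. Let $u^\kappa$ solve the Burgers equation in potential form,

$$u_\tau+\tfrac12u_z^2=\tfrac12\kappa(\tau)u_{zz},\qquad u(0,\cdot)=\phi. \tag{7}$$

On each step the solution is given by the Cole–Hopf formula, or by the Hopf–Lax formula where $\kappa=0$. The link between random potentials and Burgers flow is classical [17]. Put

$$\mathcal Q_T(\kappa)=\alpha\,\mathbb E u^\kappa(T,0)-\frac12\int_0^T\kappa(\tau)\Big(\frac1\tau-\frac1T\Big)d\tau,\qquad Q(T)=\sup_{\mathcal K_T}\mathcal Q_T. \tag{8}$$

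**Proposition 4.** *The ground-state energy $N^{-1}\min H$ converges in $L^1$ to $e_0=Q(1/\mu)$.*

Section IV.D shows that (8) is the Parisi functional of [1]. Its replica-symmetric value is

$$e_{\rm RS}=\mathcal Q_T(0)=\alpha\,\mathbb E\min_z\big[\phi(z)+\mu z^2/2\big].$$

**Proposition 5.**

*(a) If $\mu\ge\mu_c$, then $e_0=e_{\rm RS}=-\alpha\sigma^2/(2\mu)$.*

*(b) If $\mu<\mu_c$, then $e_0>e_{\rm RS}$.*

*(c) Suppose the threshold is regular, and $\phi$ is smooth with each derivative bounded by a constant. As $\mu\uparrow\mu_c$,*

$$e_0-e_{\rm RS}\sim\frac{\lambda^3}{24B_2B_3},\qquad B_3=\alpha\mu_c^2\,\mathbb E\frac{\phi'''(0)^2}{(\mu_c+t)^5}.$$

Thus the random first-order transition contemplated in [1] never pre-empts the instability at $\mu_c$. In the setting of (c) the transition is of third order.

## III. Derivation of the complexities

### A. Mean counts and the Hessian

Let $Y=\sup_z(|\phi(z)|-|z|)$. Splitting the line into unit intervals gives

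$$\mathbb EY^j\le C\,\mathbb E\big(1+\sup_{[0,1]}|\phi|\big)^{j+1},\qquad j=1,2. \tag{9}$$

In particular $H$ is coercive, so $\mathcal N_{\min}\ge1$.

By stationarity, the number of solutions of $\nabla H=h$ has the same law for every $h$. Sard's theorem then shows that critical points are a.s. non-degenerate. Average over $h$ with a probability density, apply the area formula and use stationarity again. This gives, as in [1],

$$\mathbb E\mathcal N_{\rm tot}=\mu^{-N}\mathbb E|\det A|,\qquad \mathbb E\mathcal N_{\min}=\mu^{-N}\mathbb E[\det A;\,A>0]. \tag{10}$$

Here $A=\mu+W$ and $W=\sum_lt_lk_lk_l^{\sf T}$, with $t_l$ i.i.d. of law $p_0$. We use (10) as a definition for any centred non-degenerate $p_0$ with a third moment. Since $\det A$ is affine in each $t_l$, we have $\mathbb E\det A=\mu^N$. The symbols $\mathbb E_k$ and $\mathbb P_k$ refer to $K$ alone.

**Lemma 1.** *Both quantities in (10) are nonincreasing in $\mu$. Neither increases when $t$ is replaced by a conditional expectation of $t$.*

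*Proof.* Both integrands are convex in each $t_l$. For the second, the set of $t_l$ with $A>0$ is empty or an upper half-line, at whose endpoint $\det A$ vanishes. So the integrand is zero or the positive part of an affine function. Jensen's inequality gives the second claim. The first follows because only $t/\mu$ enters, and $a\mapsto\mathbb Ef(at)$ is nondecreasing on $a\ge0$ for convex $f$ and centred $t$. ∎

The next lemma replaces the self-averaging hypothesis. It is a duality of superbosonisation type [18], for which we give an elementary proof. Put

$$\Pi(g)=e^{N(\mu g-1)}(\mu g)^{-N}\prod_l(1+gt_l).$$

**Lemma 2.** *For all real $t_l$ and all $r>0$,*

$$\mu^{-2N}\mathbb E_k(\det A)^2=\frac{N!\,(N+2)!\,e^{2N}}{2N^{2N}}\Big\langle\Pi(re^{i(\psi+\theta)})\,\Pi(re^{i(\psi-\theta)})\Big\rangle,$$

*where $\psi$ is uniform and $\theta$ is independent with density proportional to $\sin^4\theta$. Hence*

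$$\mu^{-N}\big(\mathbb E_k(\det A)^2\big)^{1/2}\le CN^{3/2}\max_{|g|=r}|\Pi(g)|. \tag{11}$$

*Proof.* By the Cauchy–Binet formula, $\det A=\sum_S\mu^{N-|S|}t_SG_S$. Here $t_S=\prod_{l\in S}t_l$, and $G_S$ is the Gram determinant of $(k_l)_{l\in S}$.

Let $I=S\cap S'$, $m=N-|I|$, $a=|S\setminus I|$ and $b=|S'\setminus I|$. Gram–Schmidt orthogonalisation, starting with $I$, writes the Gram determinants as products of $\chi^2$ variables. It gives

$$\mathbb E\,G_SG_{S'}=\frac{N^{-|S|-|S'|}\,N!\,(N+2)!}{(m+1)(m+2)\,(m-a)!\,(m-b)!}.$$

Fix $I$ and $R=S\triangle S'$, with $|R|=n$, and sum over the splittings of $R$. By Vandermonde's identity, the coefficient of $t_I^2t_R$ in $\mathbb E_k(\det A)^2$ is

$$\frac{N!\,(N+2)!}{N^{2N}}\ \frac{(N\mu)^{2m-n}}{(2m-n)!}\ \frac{\binom{2m}m}{(m+1)(m+2)} .$$

Terms with a negative factorial are zero.

The same coefficient in $(e\mu)^{2N}\Pi(g_1)\Pi(g_2)$ is $e^{N\mu(g_1+g_2)}(g_1+g_2)^n(g_1g_2)^{-m}$. Averaging over $\psi$ keeps its part of degree zero, which is $(N\mu)^{2m-n}(2\cos\theta)^{2m}/(2m-n)!$. Finally $\langle(2\cos\theta)^{2m}\rangle=2\binom{2m}m/((m+1)(m+2))$. Stirling's formula gives (11). ∎

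We also need the Marchenko–Pastur theorem for signed weights [19]. If the empirical law $\hat p$ of the $t_l$ tends to $p$, the spectral law of $W$ tends to a measure $\rho_p$. For ${\rm Im}\,z>0$, the transform $g(z)=\int(z+y)^{-1}\rho_p(dy)$ is the unique root in the lower half-plane of

$$z=\nu_p(g):=\frac1g-\alpha\int\frac{t\,dp}{1+gt}. \tag{12}$$

Taking imaginary parts gives

$$\alpha\int|s_{g(z)}|^2dp\le1. \tag{13}$$

When $\int\ln(1+|t|)\,dp<\infty$, put

$$F_p(g)=\mu\,{\rm Re}\,g-1-\ln(\mu|g|)+\alpha\int\ln|1+gt|\,dp.$$

Then

$$\int\ln\frac{|z+y|}\mu\,\rho_p(dy)=F_p(g(z))+{\rm Re}[(z-\mu)g(z)], \tag{14}$$

because both sides have the same gradient, by (12), and agree as $z\to i\infty$.

Let $p_h\propto|1+ht|\,p_0$. We will use the identity

$$F_p(h)-\alpha{\rm KL}(p|p_0)=\Phi(h)-\alpha{\rm KL}(p|p_h). \tag{15}$$

On a circle $|g|=r$ we have $|1+gt|^2=1+2t\,{\rm Re}\,g+t^2r^2$. Hence $F_p$ is concave, and $\Phi$ strictly concave, as a function of ${\rm Re}\,g$ on that circle.

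### B. Total number of critical points

Let $\Sigma(\mu)$ denote the min–max in (4). Since $\Phi(r)\ge\mu r-1-\ln(\mu r)$, the minimum is attained. For the same reason it is continuous in $\mu$, and under $L^1$ changes of $t$.

*Upper bound.* The function $|\Pi|$ is subharmonic, so

$$\max_{|g|=r}|\Pi(g)|\le\frac1{\pi\varepsilon^2}\int_{||h|-r|<\varepsilon}|\Pi(h)|\,d^2h. \tag{16}$$

Also $\mathbb E|\Pi(h)|=e^{N\Phi(h)+o(N)}$. Combine this with (11), then let $N\to\infty$ and $\varepsilon\to0$.

*Lower bound.* By Lemma 1 and continuity we may assume that $t$ is bounded. Fix $\eta>0$ and consider $\Phi(g)-\eta\,{\rm Im}\,g$ on the lower half-circle of radius $r$.

As a function of ${\rm Re}\,g$, the added term is concave with infinite slope at both ends. So the maximiser is unique and non-real. The maximum is therefore differentiable in $r$, and it diverges as $r\to0$ and $r\to\infty$. Minimising it yields a critical point $g$ of $\Phi-\eta\,{\rm Im}\,g$, with value at least $\Sigma(\mu)$.

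Take $p=p_g$. By (15), $F_p$ and $\Phi$ have the same gradient at $g$, so $g$ solves (12) at $z=\mu+i\eta$. Then (14) gives

$$\int\ln|z+y|\,\rho_p(dy)-\alpha{\rm KL}(p|p_0)\ge\Sigma(\mu)+\ln\mu .$$

Let $\mathcal C_\eta$ be the Cauchy law with centre $\mu$ and width $\eta$. It satisfies $\ln|z+y|=\int\ln|\nu+y|\,\mathcal C_\eta(d\nu)$. Jensen's inequality, with the $t_l$ resampled from $p$, now gives

$$\liminf_N\int\frac1N\ln\mathbb E|\det(\nu+W)|\ \mathcal C_\eta(d\nu)\ge\Sigma(\mu)+\ln\mu .$$

Fix $0<\mu'<\mu$. For $\nu\ge\mu'$, Lemma 1 bounds the integrand by $\ln\nu+N^{-1}\ln\mathbb E\mathcal N_{\rm tot}(\mu')$. For all $\nu$ it is at most $\ln(|\nu|+C)$. Letting $\eta\to0$ gives

$$\liminf_N N^{-1}\ln\mathbb E\mathcal N_{\rm tot}(\mu')\ge\Sigma(\mu).$$

Let $\mu\downarrow\mu'$. This proves (4).

### C. Number of minima

The entropies below are taken with respect to measures that have a first moment. So when one of them is finite, $\int\ln(1+|t|)\,dp<\infty$. An admissible pair then has $J(g,p)=F_p(g)-\alpha{\rm KL}(p|p_0)$ and two further properties.

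**(i)** $F_p(g)=\max_{|h|=g}F_p(h)$. Indeed, the slope in ${\rm Re}\,h$ at $h=g$ is $(1-\alpha\int s_g^2dp)/g\ge0$.

**(ii)** On $(0,g]$ the function $\nu_p$ decreases from $\infty$ to $\mu$, because $h^2\nu_p'(h)=\alpha\int s_h^2dp-1<0$ for $h<g$. Since $F_p'=\mu-\nu_p$, the function $F_p$ also decreases there.

**Lemma 3.** *If $\rho_p$ is supported in $[-\mu,\infty)$, then $p$ belongs to an admissible pair.*

*Proof.* For real $\nu>\mu$, the values $g(\nu)$ fill an interval $(0,g_*)$. By (13) and Fatou's lemma, $\alpha\int s_h^2dp\le1$ for each $h$ in it. Integrating in $h$ shows that $p$ has no mass on $t<-1/g_*$. Thus (12) holds for $\nu>\mu$, and it gives $\nu g(\nu)\le1+\sqrt\alpha$. So $g_*$ is finite, and monotone convergence shows that $(g_*,p)$ is admissible. ∎

**Lemma 4.** *Let $g>0$ and $1+gt_l>0$ for all $l$. Let $\xi\in\mathbb R^M$ and $\zeta\in\mathbb R^N$ have independent $\mathcal N(0,1/N)$ entries. Then*

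$$\mathbb P_k(\lambda_{\min}(W)<b)\le2\,\mathbb P\Big(\sum_ls_g(t_l)\xi_l^2-|\zeta|^2\le gb\Big).$$

*Proof.* Write

$$\lambda_{\min}(W)=\min_{|x|=1,\,z}\ \sup_u\Big[\sum_l t_lz_l^2+u\cdot(K^{\sf T}x-z)\Big].$$

Apply Gordon's min–max comparison [20] with $z$ and $u$ in balls, and let the radii grow, first that of $u$. At the cost of a factor 2 in the lower tail, $u\cdot K^{\sf T}x$ is replaced by $u\cdot\xi+|u|\,\zeta\cdot x$. The resulting problem is $\min\{\sum t_lz_l^2:|z-\xi|\le|\zeta|\}$. To bound it below, add $(|z-\xi|^2-|\zeta|^2)/g\le0$ and minimise freely over $z$. ∎

*Lower bound in (5).* Take an admissible pair with finite $J$, and sample the $t_l$ from $p$. By Lemma 4 and (6), $\lambda_{\min}(W)\ge-\mu-o(1)$ in probability.

Fix $\mu'>\mu$. With probability tending to one, $\mu'+W>0$ and

$$N^{-1}\ln\det(\mu'+W)\ge\int\ln(\mu'+y)\,\rho_p(dy)-o(1).$$

By (ii) and continuity from $\nu=\infty$, we have $g(\mu')\in(0,g)$. So (14) and (ii) bound the integral below by $F_p(g)+\ln\mu$.

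Changing the sampling law back to $p_0$ costs $\alpha{\rm KL}(p|p_0)$ in the exponent. Thus $\mathbb E\mathcal N_{\min}(\mu')$ has growth rate at least $J(g,p)-\ln(\mu'/\mu)$. Apply Lemma 1 and let $\mu'\downarrow\mu$.

*Upper bound in (5).* By the Cauchy–Schwarz inequality and (11), for any $r$,

$$\mu^{-N}\mathbb E_k[\det A;A>0]\le CN^{3/2}\max_{|h|=r}|\Pi(h)|\ \mathbb P_k(A>0)^{1/2}.$$

Absorb the factor $\prod(1+|t_l|)$ into the sampling law, which becomes proportional to $(1+|t|)p_0$. The remaining exponent is

$$\max_{|h|=r}\Big\{\mu\,{\rm Re}\,h-1-\ln(\mu r)+\alpha\int\ln\frac{|1+ht|}{1+|t|}\,d\hat p\Big\}.$$

It is bounded above and upper semicontinuous in $\hat p$. By Sanov's theorem and a finite covering, it suffices to bound the contribution of a small neighbourhood of each $p$.

If $(g,p)$ is admissible for some $g$, take $r=g$. By (i), the contribution is at most $e^{N(J(g,p)+\varepsilon)}$.

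Otherwise, Lemma 3 provides a smooth $f\ge0$, compactly supported in $(-\infty,-\mu)$, with $\int f\,d\rho_p>0$. Let $W'$ be $W$ without the terms having $|t_l|>L$, and put $X={\rm Tr}f(W')$. Take $L$ large and $\hat p$ near $p$. By eigenvalue interlacing, $A>0$ then forces $X\le\mathbb E_kX-\delta N$ for some $\delta>0$.

We have $|\nabla_KX|^2\le C\sum|k_l|^2$. The Maurey–Pisier inequality [21] gives, for every fixed $\theta$,

$$\mathbb E_ke^{-\theta(X-\mathbb E_kX)}\le\mathbb E\,e^{C\theta^2\sum|k_l|^2/N}=O(1).$$

So $\mathbb P_k(A>0)$ decays faster than any exponential, and this neighbourhood is negligible. Proposition 1 is proved.

### D. The threshold

*Vanishing.* Let $\mu\ge\mu_c$. Then $\Phi(T)=0$. On the circle $|g|=T$, the slope of $\Phi$ in ${\rm Re}\,g$ at $g=T$ is $\mu(1-\Lambda(T))\ge0$. Strict concavity gives

$$\Phi(g)<0\qquad\text{for }|g|=T,\ g\ne T. \tag{17}$$

Hence both complexities vanish.

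*Proof of Proposition 2(b).* The concave function

$$j(h)=\mu h-1+\alpha\int s_h\,dq_T$$

has $j(T)=0$ and $j'(T)=\mu(1-\Lambda(T))>0$. Choose $g\in(T,T_c)$ with $j(g)=2\delta>0$. The function $s_g$ is bounded on the support of $p_0$.

Let $\mathcal G$ be the event $\mu g-1+N^{-1}\sum s_g(t_l)>\delta$. On $\mathcal G$, Lemma 4 and Bernstein's inequality give $\mathbb P_k(A\not>0)\le e^{-cN}$. Using $\mathbb E\det A=\mu^N$ and (11),

$$\mathbb E\mathcal N_{\rm tot}-1\le2\mu^{-N}\mathbb E[|\det A|;A\not>0]\le CN^{3/2}\,\mathbb E\Big[\max_{|h|=T}|\Pi(h)|\,\big(e^{-cN/2}+1_{\mathcal G^c}\big)\Big].$$

By (16) and (17), the first term is exponentially small. For the second, use (16) and

$$\mathbb E[|\Pi(h)|;\mathcal G^c]=e^{N\Phi(h)+o(N)}\,p_h^{\otimes M}(\mathcal G^c).$$

For $h$ near $T$, the law $p_h$ is near $q_T$, and Hoeffding's inequality makes this exponentially small. On the rest of a thin annulus, (17) does the same. ∎

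*Proof of Proposition 2(c).* We first localise the admissible pairs with $J>0$ as $\mu\uparrow\mu_c$.

If $g\ge T$, then (ii) gives $J\le-\alpha{\rm KL}(p|q_T)\le0$. So $g<T<1/t_e$.

The function $F_p$ is subharmonic, so $\max_{|h|=r}F_p(h)$ is convex in $\ln r$. By (i), it is touched from below at $r=g$ by $F_p(r)$, whose derivative vanishes there. Thus $r=g$ minimises it. By (15), some $h$ with $|h|=T$ satisfies

$$0<J(g,p)\le\Phi(h)-\alpha{\rm KL}(p|p_h).$$

Now (17) at $\mu_c$ forces $h\to T_c$, and $p\to q_{T_c}$ in total variation. By (6), any limit point of $g$ is a zero of $j$ at $\mu=\mu_c$. That function is strictly concave with a double zero at $T_c$. Hence $a:=1-\mu g$ is positive and tends to $0$.

Under the probability measure $q_g$, the bounded variable $s_g$ is centred and $\alpha\int s_g^2dq_g=\Lambda(g)$. Its third moment $m_3=\alpha\int s_g^3dq_g$ equals $1-B_2$ at $g=T_c$. Moreover $g\Lambda'=2\Lambda-m_3$, so

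$$\Lambda(g)=1+\lambda-(1+B_2)a+O((a+\lambda)^2).$$

Under the first constraint in (6) alone, the entropy is minimised by an exponential tilt of $q_g$. The cumulant expansion for this tilt gives

$$\alpha{\rm KL}=\frac{a^2}{2\Lambda}-\frac{m_3a^3}{6\Lambda^3}+O(a^4),\qquad \alpha\int s_g^2dp=1+\lambda-2B_2a+O((a+\lambda)^2).$$

Its value is therefore

$$J=-a-\ln(1-a)-\alpha{\rm KL}=\tfrac12\lambda a^2-\tfrac23B_2a^3+O\big(a^2(a+\lambda)^2\big).$$

Over small $a>0$, the maximum is asymptotic to $\lambda^3/(24B_2^2)$, reached near $a=\lambda/(2B_2)$. This is the upper bound. At $a=(1+\varepsilon)\lambda/(2B_2)$ the tilt also satisfies the second constraint. Letting $\varepsilon\to0$ gives the lower bound. ∎

*Positivity.* If the threshold is regular, (c) and Lemma 1 give $\Sigma_{\min}>0$ for all $\mu<\mu_c$.

Otherwise $\mu<\mu_c$ means $\mu<t_e$. Replace $t$ by its conditional expectation given whether $t<-\mu$. The new law has two atoms, the lower one below $-\mu$. Its threshold is thus regular and larger than $\mu$. Lemma 1 completes the proof of Proposition 2(a).

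### E. Typical number of minima

We prove Proposition 3. Fix a large $L$, and let $S=\{l:\gamma_l>L\}$ and $n=|S|$. Then $n/N\to\delta>0$, with $\delta\le1/4$ and $L\delta\le\alpha\mathbb E\gamma$. Let $H'$ be $H$ without the terms in $S$.

For $y\in\mathbb R^S$, let $v(y)$ be the shortest vector with $k_l\cdot v=y_l$ for all $l\in S$. With probability tending to one, $|v(y)|\le3|y|$ for all $y$. These vectors form an $n$-dimensional space that is independent of the other wavevectors. The Gaussian operator-norm bound [20] gives, uniformly on that space,

$$\sum_{l\notin S}\gamma_l(k_l\cdot v)^2\le\big(\sqrt{\alpha\mathbb E\gamma}+\sqrt{L\delta}+o(1)\big)^2|v|^2.$$

Hence, with $C_0$ independent of $L$, for all $x$ and $y$,

$$H'(x+v(y))\le H'(x)+\nabla H'(x)\cdot v(y)+C_0|y|^2. \tag{18}$$

The maxima of $\phi_l$ cut the line into intervals of length $2\pi$. Applied to the coordinates $(k_l\cdot x)_{l\in S}$, they divide $\mathbb R^N$ into closed cells labelled by $\omega\in\mathbb Z^n$. Let $E(\omega)$ be the minimum of $H+\sum_{l\in S}\gamma_l$ over the cell $\omega$. Always $E(\omega)\ge\min H'$.

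Label the cell containing a minimiser of $H'$ by $0$. Moving from that minimiser to the centre of a cell, (18) gives

$$E(\omega)\le\min H'+9\pi^2C_0n\qquad\text{for all }\omega\in\{0,1\}^n.$$

For each such $\omega$, let $\omega'$ minimise $E(\omega')+L|\omega'-\omega|_1$. Then $|\omega'-\omega|_1\le9\pi^2C_0n/L$.

Suppose the minimiser of $H$ in the cell $\omega'$ lies on its boundary. Some coordinate then sits at a maximum of $\phi_l$. Move it by $\pm\pi$, choosing the sign that makes the linear term in (18) nonpositive. The energy falls by at least $2L-\pi^2C_0$, while the penalty rises by at most $L$. For $L>\pi^2C_0$ this is a contradiction.

So the cell $\omega'$ has a local minimum of $H$ in its interior. For large $L$, each $\omega'$ arises from at most $2^{n/2}$ choices of $\omega$. Hence $\mathcal N_{\min}\ge2^{n/2}$. ∎

## IV. Optimisation problem for the ground-state energy

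### A. The spherical problem

We use the following theorem of Fu and Sohn [14]; the case of deterministic $U$ is in [13]. We take its scope from the account in [15], and write it in the Crisanti–Sommers normalisation.

**Theorem A.** *Let $U_l$ be i.i.d. copies of a random function $U$, independent of $K$, with $|U|$ and $|U'|$ bounded by constants. Let $d\varsigma$ be the uniform probability measure on $|\varsigma|^2=N$. Then*

$$\lim_N\frac1N\mathbb E\ln\int e^{\sum_lU_l(k_l\cdot\varsigma)}d\varsigma=\inf_\zeta\Big\{\alpha\,\mathbb E\Psi(0,0)+\frac12\int_0^1\Big(\frac1{\int_q^1\zeta}-\frac1{1-q}\Big)dq\Big\}.$$

*Here $\zeta$ ranges over distribution functions on $[0,1]$, and $\Psi_q+\frac12(\Psi_{yy}+\zeta\Psi_y^2)=0$ with $\Psi(1,\cdot)=U$.*

We may restrict $\zeta$ to positive step functions equal to 1 near $q=1$. Indeed, raising $\zeta$ lowers the second term, and $\Psi$ is Lipschitz in $\zeta\in L^1$.

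The solution of (7) has the control representation [22]

$$u^\kappa(T,z)=\inf_a\mathbb E_B\Big[\phi\Big(z+\int_0^Ta\,d\tau+\int_0^T\sqrt{\kappa(T-\tau)}\,dB\Big)+\frac12\int_0^Ta^2d\tau\Big],$$

where $B$ is a Brownian motion and $a$ is adapted. Together with stationarity, it gives the following.

- **(P1)** $u^\kappa$ is monotone and concave in $\phi$, and commutes with adding constants.
- **(P2)** $\mathbb Eu^0(\tau,0)\le\mathbb Eu^\kappa(\tau,0)\le\mathbb E\phi(0)$. The middle term is nonincreasing in $\tau$, at rate at most $\|\phi'\|_\infty^2/2$.
- **(P3)** $|u^\kappa-u^{\kappa'}|\le\|\phi'\|_\infty(\int|\kappa-\kappa'|)^{1/2}$.

Until the last step of Section IV.C, we assume that $\phi$ is stationary and non-constant, with $\phi,\phi',\phi''$ bounded by constants. It need not be centred. Rescaling time gives $Q(T;\phi)=T^{-1}Q(1;T\phi)$, so $Q$ is continuous in $T$ by (P1).

### B. Zero-temperature limit

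**Lemma 5.** *For $r>0$,*

$$v(r):=\lim_N\frac1N\mathbb E\min_{|x|^2=rN}V=\sup_{T'>0}\Big[Q(T')-\frac r{2T'}\Big].$$

*Proof.* Call the right side $\hat v(r)$. It is finite and convex, hence continuous.

The potential $V$ is $C\sqrt M\|K\|$-Lipschitz, and a spherical cap of angular radius $1/\beta$ has measure at least $(c/\beta)^N$. So the normalised mean minimum and the free energy at inverse temperature $\beta$ differ by $O(\beta^{-1}\ln\beta)$, uniformly in $N$. Thus $v(r)=\lim_{\beta\to\infty}f_\beta$, where $-\beta f_\beta$ is the limit in Theorem A for $U(y)=-\beta\phi(\sqrt r\,y)$.

Change variables by

$$\tau=\beta r\int_q^1\zeta,\qquad \kappa(\tau)+\frac1\beta=\frac1{\beta\zeta(q)},\qquad \Psi(q,y)=-\beta u(\tau,\sqrt r\,y).$$

Then $u=u^{\kappa+1/\beta}$ and $r(1-q)=\int_0^\tau(\kappa+1/\beta)$. Substituting in the second term of Theorem A yields

$$f_\beta=\sup\Big\{\alpha\,\mathbb Eu^{\kappa+1/\beta}(T',0)-\frac12\int_0^{T'}\frac\kappa\tau\,d\tau+\frac1{2\beta}\ln\frac{\beta r}{T'}\Big\}. \tag{19}$$

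The supremum is over $T'>0$ and $\kappa\in\mathcal K_{T'}$ with $\int\kappa+T'/\beta=r$. In particular the logarithm is nonnegative.

For the lower bound, fix any $T'$ and $\kappa\in\mathcal K_{T'}$. Extend $\kappa$ beyond $T'$ by a large constant $n$. Stop at the time $T''\le T'+r/n$ at which the constraint is met. Whether or not $T''$ exceeds $T'$,

$$\int_0^{T''}\frac\kappa\tau\le\int_0^{T'}\kappa\Big(\frac1\tau-\frac1{T'}\Big)+\frac r{T'}.$$

By (P2) and (P3), $f_\beta\ge\mathcal Q_{T'}(\kappa)-r/(2T')-O(n^{-1}+\beta^{-1/2})$. Hence $v\ge\hat v$.

For the upper bound, fix $T_1$. If $T'\le T_1$, use the constraint, (P3) and $\ln(\beta r/T')\le\ln\beta+r/T'-1$. They bound the expression in (19) by $\hat v(r(1-1/\beta))+o(1)$.

If $T'>T_1$, restrict $\kappa$ to $[0,T_1]$. By (P2) and (P3) the expression is at most $Q(T_1)+o(1)\le\hat v(r)+r/(2T_1)+o(1)$. Let $\beta\to\infty$ and then $T_1\to\infty$. ∎

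### C. Optimising the radius

The minimum of $V$ on each sphere concentrates, by bounded differences, and is Lipschitz in the radius. Also $|V|\le CN$. Therefore $N^{-1}\min H$ converges in $L^1$ to

$$e_0=\min_{r\ge0}\,[v(r)+\mu r/2].$$

A minimiser $r_*$ is positive, since a gradient step from the origin lowers $H$ by order $N$.

Lemma 5 gives only a min–sup formula. To exchange the two operations we show that $v$ has no kink.

For $|x|^2=N$, the second derivative of $\rho\mapsto V(\rho x)$ is at most $\|\phi''\|_\infty\|K\|^2N$. Minima, expectations and limits preserve concavity, so $v(\rho^2)-C\rho^2$ is concave. But $v$ is convex by Lemma 5. It is therefore differentiable on $(0,\infty)$, and $v'(r_*)=-\mu/2$.

Let $T_n$ be a maximising sequence in Lemma 5 at $r_*$. Every limit point of $-1/(2T_n)$ is a subgradient of $v$ at $r_*$, so $T_n\to T$. Continuity of $Q$ gives $v(r_*)=Q(T)-\mu r_*/2$, that is, $e_0=Q(T)$.

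*General disorder.* On jointly stationary processes use the norm $\|\psi\|_*^2=\mathbb E\sup_{[0,1]}\psi^2$. Both $\min H$ and $u^\kappa(T,0)$ are concave in the disorder. We have

$$-\sum_lY_l-\frac{M\|K\|^2}{2\mu}\le\min H\le\sum_l\phi_l(0),\qquad u^0(T,0)\ge-Y-\frac T2.$$

By (9) and (P2), $N^{-1}\mathbb E|\min H|$ and $|\mathbb Eu^\kappa(T,0)|$ are bounded on $\|\cdot\|_*$-balls, uniformly in $N$ and $\kappa$.

A concave function $m$ on the line satisfies

$$|m(1)-m(0)|\le\frac{|m(L)|+|m(-L)|+|m(0)|}L\qquad\text{for }L\ge1.$$

Apply this along $\psi+s(\phi-\psi)$, with $L=1/\|\phi-\psi\|_*$. It shows that $N^{-1}\min H$, as an element of $L^1$, and $Q(T)$ are continuous in $\|\cdot\|_*$, uniformly in $N$. Truncating and mollifying $\phi$ gives bounded smooth approximations in this norm. Proposition 4 follows. ∎

### D. The Parisi form

Let $w$ be a positive nondecreasing step function on $[0,l]$, and put $\nu(\ell)=\mu+\int_0^\ell w$. Set $\kappa(1/\nu(\ell))=1/w(\ell)$, and $\kappa=0$ below $1/\nu(l)$. This parametrises $\mathcal K_T$. Differentiation shows that

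$$f(\ell,h)=\frac{h^2}{2\nu(\ell)}+\frac12\int_\ell^l\frac{d\ell'}{\nu(\ell')}-u^\kappa\Big(\frac1{\nu(\ell)},\frac h{\nu(\ell)}\Big)$$

solves $f_\ell=-\frac12(f_{hh}+wf_h^2)$, with $f(l,h)=-\min_z[\nu(l)z^2/2-hz+\phi(z)]$. Then

$$\mathcal Q_T(\kappa)=\frac\mu2\int_0^l\frac{d\ell}{\nu^2}-\frac{1-\alpha}2\int_0^l\frac{d\ell}\nu-\alpha\,\mathbb Ef(0,0).$$

This is the functional derived in Section IV of [1]. The logarithm in front of the last expectation in their Proposition 3 is absent from that derivation, and should be dropped.

## V. Analysis of the phases

Put $\chi_a(y)=y^2/(1+ay)$. This function is convex where $1+ay>0$.

Before shocks form, the inviscid solution satisfies

$$u_z=\phi'(y),\qquad u_{zz}=\frac{\phi''(y)}{1+\tau\phi''(y)}\qquad\text{at }z=y+\tau\phi'(y).$$

As in (10), averaging at fixed $z$ amounts to averaging at fixed $y$ with weight $1+\tau\phi''(y)$. Stationarity gives $\mathbb E[\phi''G(\phi')]=0$ for bounded continuous $G$. So, for any stationary datum of this kind, the inviscid flow conserves

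$$\mathbb Eu_z^2\qquad\text{and}\qquad\mathbb E\chi_{\tau_1-\tau}(u_{zz})\quad(\tau\le\tau_1). \tag{20}$$

Also $\frac d{d\tau}\mathbb Eu=-\frac12\mathbb Eu_z^2$.

### A. Replica-symmetric phase

Let $\mu\ge\mu_c$, so that $T\le1/t_e$. By (20), $e_{\rm RS}=-\alpha\sigma^2T/2$.

Fix $\kappa$ and a fine partition $(\tau_j)$ of $[0,T]$, and put $s_j=\int_{\tau_j}^{\tau_{j+1}}\kappa$. Define $\tilde u$ from $\phi$ by two alternating steps. At time $\tau_j$, convolve with a Gaussian of variance $s_j$. Then run the inviscid flow until $\tau_{j+1}$. Using constant controls on each interval shows that $u^\kappa(T,\cdot)\le\tilde u(T,\cdot)$.

Both steps preserve the bound $\tilde u_{zz}\ge-t_e/(1-\tau t_e)$, so no shock forms before $T$. Convolution has three effects:

- it preserves $\mathbb E\tilde u$;
- it does not increase $\mathbb E\chi_a(\tilde u_{zz})$, by Jensen's inequality;
- it lowers $\mathbb E\tilde u_z^2$ by at most $s_j\mathbb E\tilde u_{zz}^2$, by the spectral representation.

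The second point and (20) give, just before $\tau_j$,

$$\alpha\,\mathbb E\tilde u_{zz}^2\le\alpha\,\mathbb E\frac{t^2}{1+\tau_jt}\le\frac{\Lambda(T)}{\tau_jT}\le\frac1{\tau_jT}.$$

Consequently

$$\alpha\,\mathbb E\tilde u(T,0)\le e_{\rm RS}+\frac12\sum_{j:\,s_j>0}s_j\,\frac{T-\tau_j}{\tau_jT}.$$

Refining the partition yields $\mathcal Q_T(\kappa)\le e_{\rm RS}$ for every $\kappa$. This proves Proposition 5(a). ∎

### B. Instability below the threshold

Let $\mu<\mu_c$. Put $U=u^0(T,\cdot)$, and let $\Gamma$ be its spectral measure. The minimiser in the Hopf–Lax formula is $y_*(z)=z-TU'(z)$. By (9), $U$ and $U'$ are square integrable. We claim that

$$\alpha T^2\int\omega^4\,d\Gamma>1. \tag{21}$$

We may assume that the integral is finite. Then $y_*$ is locally absolutely continuous and maps onto $\mathbb R$. Every point is thus a minimiser for some $z$, which forces $1+T\phi''\ge0$. Moreover $y_*$ inverts $y\mapsto y+T\phi'(y)$, so absolute continuity forces $1+Tt>0$ a.s. The left side of (21) therefore equals $\alpha T^2\mathbb EU''^2=\Lambda(T)>1$.

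Now take $\kappa=1/m$ on $[T-sm,T]$ and $\kappa=0$ before, with $s$ fixed and $m\to0$. Put $U_m=u^0(T-sm,\cdot)$. With $\xi$ standard Gaussian,

$$u^\kappa(T,0)=-\frac1m\ln\mathbb E_\xi e^{-mU_m(\sqrt s\xi)}=\mathbb E_\xi U_m(\sqrt s\xi)-m\int_0^1(1-\theta)\,{\rm Var}_{\theta m}\,d\theta .$$

Here ${\rm Var}_{\theta m}$ is the variance of $U_m(\sqrt s\xi)$ under the Gaussian law tilted by $e^{-\theta mU_m}$.

We have $|U_m(z)|\le Y+T/2+|z|$. So the tilted law has relative entropy at most $C(1+Y+\langle|\xi|\rangle)$, where the brackets denote its mean. The entropy inequality then gives $\langle\xi^2\rangle\le C(1+Y)$, and hence ${\rm Var}_{\theta m}\le C(1+Y^2)$. By (9) and dominated convergence,

$$\mathbb Eu^\kappa(T,0)=\mathbb EU_m(0)-\frac m2\int(1-e^{-s\omega^2})\,d\Gamma+o(m).$$

The nonnegative ratio $(U_m(0)-U(0))/m$ tends a.s. to $sU'(0)^2/2$. The integral term in (8) is $ms^2/(4T^2)+o(m)$. Fatou's lemma gives

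$$\liminf_{m\to0}\frac{\mathcal Q_T(\kappa)-e_{\rm RS}}m\ge\frac\alpha2\int(s\omega^2-1+e^{-s\omega^2})\,d\Gamma-\frac{s^2}{4T^2}.$$

Divide by $s^2/4$ and let $s\to0$. By Fatou's lemma and (21), the right side is positive for small $s$. This proves Proposition 5(b). ∎

### C. Order of the transition

Assume the hypotheses of Proposition 5(c), and take $T$ slightly above $T_c<1/t_e$. Apply the maximum principle to the differentiated equation (7). It gives $-t_e/(1-\tau t_e)\le u_{zz}\le C$, and then bounds on $u_{zzz}$ and $u_{zzzz}$, all uniform in $\kappa$.

Integration by parts under $\mathbb E$ turns (20) into

$$\frac d{d\tau}\mathbb Eu_z^2=-\kappa\,\mathbb Eu_{zz}^2,\qquad \alpha\frac d{d\tau}\mathbb E\chi_{\tau_1-\tau}(u_{zz})=-\kappa\,d(\tau,\tau_1),$$

where

$$d(\tau,\tau_1)=\alpha\,\mathbb E\frac{u_{zzz}^2}{(1+(\tau_1-\tau)u_{zz})^3}.$$

Integrating, we obtain the exact identity

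$$\mathcal Q_T(\kappa)-e_{\rm RS}=\frac12\int_0^T(T-\tau)\,\kappa(\tau)\,[b(\tau)-D(\tau)]\,d\tau, \tag{22}$$

$$b(\tau)=\alpha\,\mathbb E\chi_\tau(t)-\frac1{\tau T},\qquad D(\tau_1)=\int_0^{\tau_1}\kappa(\tau)\,d(\tau,\tau_1)\,d\tau .$$

Write $\delta=T-\tau$. The function $\tau b(\tau)$ is increasing, and

$$b=T^{-2}(\lambda-B_2\delta/T)+O(\delta(\delta+\lambda)).$$

For $\kappa=0$ we have $d=\alpha\,\mathbb E[\phi'''^2(1+\tau t)^{-2}(1+\tau_1t)^{-3}]$. This is bounded below by a positive constant, and tends to $d_*=\mu_c^3B_3$ as $\tau,\tau_1\to T_c$. By (P3) and interpolation, $d$ is uniformly close to its inviscid value while $S(\tau)=\int_0^\tau\kappa$ is small.

*Upper bound.* Fix small $\eta,s_0>0$. For small $\lambda$, the bracket in (22) is negative whenever $\delta>\eta$ or $S(\tau)>s_0$. Discard those times, and let $\tilde S$ be the primitive of the remaining part of $\kappa$. On the remaining interval,

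$$b-D\le T^{-2}(\lambda'-B'\delta/T)-d'\tilde S .$$

Here $\lambda'/\lambda$, $B'/B_2$ and $d'/d_*$ are as close to 1 as we wish, if $\eta$ and $s_0$ are small. Integration by parts bounds (22) by

$$\frac12\int_0^T\Big[\frac{\lambda'-2B'\delta/T}{T^2}\,\tilde S-\frac{d'}2\tilde S^2\Big]d\delta\le\frac1{4d'T^4}\int_0^T\Big(\lambda'-\frac{2B'\delta}T\Big)_+^2d\delta=\frac{\lambda'^3}{24B'd'T^3}.$$

*Lower bound.* Take $\kappa=2B_2/(T^3d_*)$ for $\delta<\lambda T/(2B_2)$, and $\kappa=0$ otherwise. Then $S=(\lambda-2B_2\delta/T)_+/(T^2d_*)$, which attains the pointwise maximum just used.

Since $d_*T_c^3=B_3$, both bounds are asymptotic to $\lambda^3/(24B_2B_3)$. This proves Proposition 5(c). ∎

## VI. Conclusion

For every stationary disorder satisfying (2), one threshold governs both the annealed complexities and the ground state.

- For $\mu>\mu_c$ the landscape has a single critical point with high probability, and its energy per coordinate tends to $-\alpha\sigma^2/(2\mu)$.
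- For $\mu<\mu_c$ the mean number of minima is exponentially large, and the replica-symmetric energy is wrong.

Several questions remain open. We have not computed the quenched complexity, and have shown it to be positive only for the model of Proposition 3. We have not proved the strict inequality $\Sigma_{\rm tot}>\Sigma_{\min}$ stated in [1]. Nor have we separated one-step from full symmetry breaking below $\mu_c$. Identity (22) may help with this last question, since it is exact as long as $\mu>t_e$.

## Appendix: An explicit example

Let $\phi(z)=\cos(z+\theta)$ with $\theta$ uniform. For $\mu>1$ we have $\mathbb E(\mu+t)^{-1}=(\mu^2-1)^{-1/2}$. This identity and its derivatives in $\mu$ give

$$\mu_c=\frac{1+\alpha}{\sqrt{1+2\alpha}},\qquad B_2=\frac{1+3\alpha+\alpha^2}{\alpha^2},\qquad B_3=\frac{(1+\alpha)^2(1+2\alpha)^{3/2}(5+10\alpha+4\alpha^2)}{8\alpha^6}.$$

The threshold is regular and agrees with [1]. The trial function of Section V.C has $1/\kappa\to B_3/(2B_2)$, which is exactly the breaking point computed there. On the other hand, [1] finds a positive second derivative of $\Sigma_{\min}$ at $\mu_c$, whereas Proposition 2(c) gives

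$$\Sigma_{\min}\sim\frac{\alpha^4\lambda^3}{24(1+3\alpha+\alpha^2)^2}.$$
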